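\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ren}{\mathrm{ren}}
\DeclareMathOperator{\Tr}{Tr}

\title{\textsf{A short proof of renormalisability\\ on the degenerate Moyal space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse and Vignes-Tourneret showed that the $\phi^{\star4}$ model on the
four-dimensional degenerate Moyal space, with a harmonic potential and a
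double-trace term, is renormalisable to all orders. We give a short,
self-contained proof. The propagator is written as a Gaussian average of left
and right multiplications by plane waves. The power counting then amounts to
counting traces, and a single induction on the flow equation gives both the
counterterms and the convergence of the Schwinger functions.
\end{abstract}

\section{Motivations}

Scalar fields on the Moyal space suffer from uv/ir mixing. Grosse and
Wulkenhaar cured it by means of a harmonic potential \cite{GW}, and their
theorem was proved again by multiscale analysis, in the matrix basis \cite{RVW}
and in direct space \cite{GMRV}. The work of Wang and Wan \cite{WW} indicated
that this cure is incomplete if some coordinates commute. Grosse and
Vignes-Tourneret \cite{GVT} identified the missing term, of the form
$(\Tr\phi)^2$, and showed that the completed model is renormalisable.

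Theirs is the only proof we know of. It computes the oscillation of an
arbitrary ribbon graph, and then chooses spanning trees and momentum routings
adapted to a scale attribution. The double-trace insertions require their own
classification, in terms of generalised lines, admissible lines and tree-like
graphs. For the planar regular two- and four-point graphs without insertion,
the argument refers to \cite{GMRV}.

We use none of these steps. Our effective vertices are products of traces in
which a plane wave follows each field. A propagator either joins two traces or
splits one, and it is described by a Gaussian function of three vectors of
$\R^2$. A loop fixes one of these vectors, and so does each trace which is left
without any field. Every fixed vector costs two powers of the scale. This is
the entire power counting. All the phases are estimated in absolute value, the
genus is never introduced, and the double-trace term is a vertex like any
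other. The only results we take for granted are Mehler's formula and the flow
equation obeyed by the regularised perturbation series.

The tools have been used before. The induction is that of Polchinski \cite{Pol}
and of Keller, Kopper and Salmhofer \cite{KKS}; see \cite{KM,BLM} for versions
in position space. Flow equations were applied to Moyal spaces in the matrix
basis \cite{GW,GR}, and Krajewski and Toriumi \cite{KT} derived power countings
for tensor theories from a flow on trace invariants. Norms dual to test
functions, together with a localisation by Taylor polynomials, are modelled on
Brydges and Slade \cite{BS}. Writing a Mehler kernel as a Gaussian
superposition of Weyl operators is classical \cite{Howe}. Traces with plane
waves, and their splitting and joining, are familiar from open Wilson lines
\cite{DK,KRSY}. Our contribution is to combine these ideas so that the
non-commutative problem reduces to the commutative induction.

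Section \ref{sec:model} contains the statement and the algebra of contractions.
The estimates are in section \ref{sec:pc}. In section \ref{sec:ren} we read off
the counterterms and remove the cut-off.

\section{Definition of the model}\label{sec:model}

A point of $\R^4$ is written $(x,y)$, where $x\in\R^2$ is commutative and
$y\in\R^2$ is not. The Moyal product acts on $y$, with the matrix
$\Theta=\theta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We
fix $\theta>0$, $\Omega>0$ and $m^2\ges0$, and set
\[
\nu=\Omega/\theta,\qquad H=-\Delta+\nu^2y^2+m^2,\qquad
\phi_x=\phi(x,\cdot),\qquad \Tr f=\int d^2y\,f(y).
\]
Recall that $\Tr(f\star f')=\int ff'$, so that $\Tr$ is cyclic.

\subsection{Main result}

The action of \cite{GVT} is
\begin{equation}\label{eq:action}
S[\phi]=\frac12\langle\phi,H\phi\rangle
+\frac{\kappa^2}{\theta^2}\int d^2x\,(\Tr\phi_x)^2
+\frac\lambda4\int d^2x\,\Tr\phi_x^{\star4}.
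\end{equation}
As in that paper, $\lambda$ and $\kappa^2$ are both expansion parameters, and
the two parts of the Laplacian renormalise separately. By \emph{order} we mean
the total degree in $(\lambda,\kappa^2)$. We regularise the propagator as
$C_\eps=\int_\eps^\infty P_t\,dt$, where $P_t=e^{-tH}$ and $0<\eps\les1$.

\begin{thm}\label{thm:main}
The model \eqref{eq:action} is renormalisable to all orders. More precisely,
there is a bare interaction
\begin{multline}\label{eq:bare}
V_0^\eps[\phi]=\int d^2x\,d^2y\,\big(c_1\phi^2+c_2|\nabla_x\phi|^2
+c_3|\nabla_y\phi|^2+c_4\,y^2\phi^2\big)\\
+\frac{\kappa_\eps^2}{\theta^2}\int d^2x\,(\Tr\phi_x)^2
+\frac{\lambda_\eps}4\int d^2x\,\Tr\phi_x^{\star4}
\end{multline}
with the following properties. Its six coefficients are real, $\eps$-dependent
formal series in $(\lambda,\kappa^2)$ without constant term. At first order,
$\lambda_\eps=\lambda$ and $\kappa_\eps^2-\kappa^2$ is a multiple of $\lambda$.
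At every order, all the connected Schwinger functions defined by $C_\eps$ and
$V_0^\eps$ converge as tempered distributions when $\eps\to0$.
\end{thm}

\subsection{The flow equation}\label{sec:flow}

Let $\chi_\eps$ be the indicator function of $(\eps,\infty)$. For
$t\in[0,\infty]$, let $V_t^\eps$ be the effective interaction, that is, the sum
of the connected amputated non-vacuum graphs with vertices $V_0^\eps$ and
propagator $\int_0^t\chi_\eps(s)P_s\,ds$. This propagator is a Schwartz function
of $(x-x',y,y')$, while the vertices are local in $x$ and tempered in $y$. Hence
all amplitudes are defined for $\phi\in\cS(\R^4)$. The connected Schwinger
functions are generated by
\begin{equation}\label{eq:W}
W_\eps[J]=\tfrac12\langle J,C_\eps J\rangle-V^\eps_\infty[C_\eps J].
\end{equation}
The derivative in $t$ acts on one line, whose removal may or may not disconnect
the graph. This gives Polchinski's equation \cite{Pol,KKS}: up to terms
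independent of $\phi$,
\begin{equation}\label{eq:flow}
\partial_tV_t^\eps=\chi_\eps(t)\Big(
\frac12\Big\langle\frac{\delta}{\delta\phi},P_t\frac{\delta}{\delta\phi}\Big\rangle V_t^\eps
-\frac12\Big\langle\frac{\delta V_t^\eps}{\delta\phi},P_t\frac{\delta V_t^\eps}{\delta\phi}\Big\rangle\Big).
\end{equation}
Both terms are sums of \emph{contractions}, in which two fields
$\phi(x,y)\phi(x',y')$ are replaced by $P_t(x,y;x',y')$. We speak of \emph{loop}
contractions for the first term and of \emph{tree} contractions for the second.
Since $P_t$ does not decay in $x+x'$, a contraction is understood as a limit in
which a smooth cut-off on $x$ is removed.

At order $n\ges1$, the number $N$ of fields is even and $2\les N\les2n+2$. The
$(n,N)$ component of the right-hand side of \eqref{eq:flow} involves only the
component $(n,N+2)$ and lower orders. Going up in $n$, and down in $N$ at fixed
$n$, we see that \eqref{eq:flow} has a unique solution of this form for given
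$V_0^\eps$.

\subsection{Plane waves and the propagator}

From now on the symbol $\star$ is omitted. Let $e_k(y)=e^{ik\cdot y}$ and
$k\wedge l=\frac12k\cdot\Theta l$. We have
\begin{equation}\label{eq:weyl}
e_ke_l=e^{-ik\wedge l}e_{k+l},\qquad \Tr e_k=(2\pi)^2\delta(k).
\end{equation}
The first identity implies, on plane waves $f$ and then by superposition,
\begin{equation}\label{eq:leftright}
(e_ufe_v)(y)=e^{ik\cdot(y+w/2)}f(y+w),\qquad k=u+v,\quad w=\tfrac12\Theta(u-v).
\end{equation}
Let $h_t(\xi)=(4\pi t)^{-1}e^{-\xi^2/4t}$ be the heat kernel of $\R^2$, and let
$\tau=\nu^{-1}\tanh\nu t$. We define the length scale $\ell_t=\min(\sqrt t,1)$
and the Gaussian
\begin{equation}\label{eq:g}
g_t(\xi,u,v)=\frac{\theta^2e^{-tm^2}}{\cosh^2\nu t}\;
h_t(\xi)\,h_\tau\big(\tfrac\theta2(u-v)\big)\,h_{\nu^2\tau}(u+v).
\end{equation}

\begin{lemma}[Propagator]\label{lem:prop}
The heat operator is given by
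\begin{equation}\label{eq:prop}
(P_t\phi)_x=\int d^2x'\,d^2u\,d^2v\;g_t(x-x',u,v)\;e_u\phi_{x'}e_v.
\end{equation}
The functions $e^{\nu t}\ell_t^6\,g_t(\ell_t\,\cdot\,)$, $t>0$, form a bounded
subset of $\cS(\R^6)$.
\end{lemma}

\begin{proof}
By Mehler's formula, the kernel of $e^{-t(-\Delta_y+\nu^2y^2)}$ at $(y,y+w)$ is
\[
\frac{h_\tau(w)}{\cosh^2\nu t}\,e^{-\nu^2\tau(y+w/2)^2}
=\frac{h_\tau(w)}{\cosh^2\nu t}\int d^2k\,h_{\nu^2\tau}(k)\,e^{ik\cdot(y+w/2)}.
\]
Now use \eqref{eq:leftright} and $d^2k\,d^2w=\theta^2d^2u\,d^2v$. For $t\les1$,
rescaling replaces $t$ and $\tau$ in the three heat kernels by $1$ and $\tau/t$,
and $\tau/t$ stays in a compact subset of $(0,\infty)$. For $t\ges1$, $\tau$
stays in such a set, the seminorms of $h_t$ grow at most polynomially, and
$\cosh^{-2}\nu t\les4e^{-2\nu t}$.
\end{proof}

\begin{lemma}[Joining and splitting]\label{lem:js}
Let each of $X$ and $Y$ be a plane wave or a Schwartz function of $y$. Write
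$g=g_t(x-x',u,v)$. The contraction of $\phi_x$ with $\phi_{x'}$ acts by
\begin{align}
\Tr(\phi_xX)\Tr(\phi_{x'}Y)&\longmapsto\int d^2u\,d^2v\;g\,\Tr(Xe_uYe_v),\label{eq:join}\\
\Tr(\phi_xX\phi_{x'}Y)&\longmapsto\frac1{(2\pi\theta)^2}\int d^2u\,d^2v\;g\,\Tr(Xe_u)\Tr(Ye_v).\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
Both $X$ and $Y$ are Fourier transforms of finite measures, so by Fubini's
theorem we may take $X=e_a$ and $Y=e_b$. Let $\Pi f=\int d^2u\,d^2v\,g\,e_ufe_v$.
At fixed $x$ and $x'$, the function $P_t(x,y;x',y')$ is the kernel of $\Pi$, and
it is symmetric in $y,y'$. The first contraction is $\Tr(X\,\Pi Y)$, which is
\eqref{eq:join}. For the second, we write this kernel as
$(2\pi)^{-2}\int d^2k\,e_{-k}(y)(\Pi e_k)(y')$. Since
$e_{-k}e_ce_k=e^{2ik\wedge c}e_c$, we obtain
\[
\int\frac{d^2k}{(2\pi)^2}\Tr\big(e_{-k}e_a(\Pi e_k)e_b\big)
=\int\frac{d^2k}{(2\pi)^2}\int d^2u\,d^2v\;g\,e^{2ik\wedge(a+u)}\Tr(e_ae_ue_ve_b).
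\]
The trace sets $v=-a-b-u$. By Fourier inversion, the $k$ integral then sets
$u=-a$, with a factor $\theta^{-2}$, and all phases disappear. The result is
$(2\pi/\theta)^2g_t(x-x',-a,-b)$, which is the right-hand side of
\eqref{eq:split}.
\end{proof}

\subsection{Vertices and contractions}

\begin{defn}[Vertices]
A \emph{type} is a permutation $\sigma$ of $\{1,\dots,N\}$, with $N\ges2$ even.
If it has $b$ cycles, its \emph{degree of convergence} is
\begin{equation}\label{eq:omega}
\omega(\sigma)=N-4+2(b-1).
\end{equation}
Each leg $i$ carries a position $x_i\in\R^2$ and a wave vector $a_i\in\R^2$. The
\emph{vertex} of type $\sigma$ is
\begin{equation}\label{eq:Phi}
\Phi_\sigma[\phi](z)=\int d^2x_0\prod_{(i_1\dots i_j)\text{ cycle of }\sigma}
\Tr\big(\phi_{x_0+x_{i_1}}e_{a_{i_1}}\cdots\phi_{x_0+x_{i_j}}e_{a_{i_j}}\big).
\end{equation}
It is a function of $z=(x_2-x_1,\dots,x_N-x_1,a_1,\dots,a_N)\in\R^{4N-2}$.
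\end{defn}

Expand the fields in plane waves in $y$. By \eqref{eq:weyl}, each trace becomes a
phase with quadratic exponent, times a delta function which fixes the wave vector
of one field. Differentiating under the remaining integrals gives
\begin{equation}\label{eq:Phibound}
|\partial^\alpha\Phi_\sigma[\phi](z)|\les C_\alpha(\phi^{\otimes N})\,(1+|z|)^{|\alpha|},
\end{equation}
where $C_\alpha$ is a Schwartz seminorm which requires decay in only one of the
$N$ commutative positions. In the contractions of \eqref{eq:flow}, at least one
field survives on each vertex. Therefore the limit which defines them exists,
with all its $z$-derivatives, uniformly in $z$ up to a polynomial weight.

\begin{lemma}[Contraction]\label{lem:contr}
Consider a loop contraction of $\Phi_{\sigma_1}$ which leaves at least one field,
or a tree contraction of $\Phi_{\sigma_1}\otimes\Phi_{\sigma_2}$. Let $z$ denote
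all the variables of these vertices, and let $\omega_{\rm in}$ be
$\omega(\sigma_1)$ or $\omega(\sigma_1)+\omega(\sigma_2)$ respectively. The
result is $R_t\Phi_\sigma$ for some type $\sigma$, where
\begin{equation}\label{eq:R}
(R_tF)(z)=c\int_{\R^{6-2p}}d\eta\;g_t\big(L(z,\eta)\big)\,e^{iq(z,\eta)}\,F\big(L'(z,\eta)\big).
\end{equation}
Here $\eta$ consists of $3-p$ of the three arguments of $g_t$, the maps $L,L'$
are linear, $q$ is a signed sum of wedge products of wave vectors, and $c$ is
real. None of these depends on $t$. Moreover
\begin{equation}\label{eq:count}
\omega_{\rm in}-2p\ges\omega(\sigma)-2.
\end{equation}
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the contracted legs. By cyclicity, the traces containing them
have the form of the left-hand side of \eqref{eq:join} or \eqref{eq:split}, where
$X$ begins with $e_{a_i}$ and $Y$ with $e_{a_j}$. Apply lemma \ref{lem:js}, and
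multiply together the cyclically adjacent plane waves. This produces the phase. A
new trace which contains a field is again as in \eqref{eq:Phi}, its wave vectors
being sums of the $a_l$, $u$ and $v$. These traces and the untouched ones define
$\sigma$, once the remaining legs are renumbered in increasing order. A new trace
without field is proportional to $\delta(a_i+u)$, $\delta(a_j+v)$ or
$\delta(a_i+a_j+u+v)$, and we use it to eliminate $u$ or $v$. Let $f$ be the
number of such traces.

In a loop contraction the first argument of $g_t$ is fixed, $\xi=x_i-x_j$. In a
tree contraction there are two base points $x_0$ and $x_0'$, and we replace
$x_0'$ by the integration variable $\xi=x_0+x_i-x_0'-x_j$. This proves
\eqref{eq:R}, with $p$ the number of fixed arguments. Two legs disappear in each
case, and \eqref{eq:count} follows from the table:
\[
\begin{array}{l|c|c|c}
&b(\sigma)&p&\omega_{\rm in}-2p\\\hline
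\text{loop, splitting}&b_1+1-f&1+f&\omega(\sigma)-2\\
\text{loop, joining}&b_1-1-f&1+f&\omega(\sigma)+2\\
\text{tree}&b_1+b_2-1-f&f&\omega(\sigma)-2
\end{array}
\]
where $b_1$ and $b_2$ are the numbers of cycles of $\sigma_1$ and $\sigma_2$.
\end{proof}

\section{Power counting}\label{sec:pc}

\subsection{The renormalised kernels}

Let $\cO$ be the space of smooth complex functions of $z$ all of whose
derivatives grow at most polynomially. For $F\in\cO$, a linear form $K$ on $\cO$,
integers $r,M\ges0$ and $t\in(0,\infty]$, set
\begin{equation}\label{eq:norms}
|F|_{t,r,M}=\max_{|\alpha|\les r}\sup_z
\frac{\ell_t^{|\alpha|}\,|\partial^\alpha F(z)|}{(1+|z|/\ell_t)^M},
\qquad
\|K\|_{t,r,M}=\sup_{|F|_{t,r,M}\les1}|K(F)|.
\end{equation}
We call $K$ a \emph{kernel} if, for some $r$, the norm $\|K\|_{t,r,M}$ is finite
for every $M$. This does not depend on $t$. Applying two kernels one after the
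other, and using $1+|(z_1,z_2)|\les(1+|z_1|)(1+|z_2|)$, we get
\begin{equation}\label{eq:tensor}
\|K_1\otimes K_2\|_{t,r_1+r_2,M}\les\|K_1\|_{t,r_1,M}\,\|K_2\|_{t,r_2,M}.
\end{equation}

We look for a solution of \eqref{eq:flow} of the form
\begin{equation}\label{eq:ansatz}
V_t^\eps[\phi]=\sum_{n\ges1}\sum_\sigma K^\eps_{n,\sigma,t}\big(\Phi_\sigma[\phi]\big),
\end{equation}
where the kernel $K^\eps_{n,\sigma,t}$ is a homogeneous polynomial of degree $n$
in $(\lambda,\kappa^2)$ and vanishes for $N>2n+2$. In the estimates $\lambda$ and
$\kappa^2$ are fixed real numbers. By \eqref{eq:Phibound} and the remark after
it, contractions may be performed under the kernels. So, by lemma
\ref{lem:contr}, equation \eqref{eq:flow} holds as soon as
$\partial_tK^\eps_{n,\sigma,t}=B^\eps_{n,\sigma,t}$, where
\begin{equation}\label{eq:B}
B^\eps_{n,\sigma,t}=\chi_\eps(t)\Big(\sum_{\text{loop}}K^\eps_{n,\sigma_1,t}\circ R_t
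-\frac12\sum_{n_1+n_2=n}\sum_{\text{tree}}
\big(K^\eps_{n_1,\sigma_1,t}\otimes K^\eps_{n_2,\sigma_2,t}\big)\circ R_t\Big).
\end{equation}
These finite sums run over the types $\sigma_1,\sigma_2$ and the pairs of legs
(unordered for a loop) whose contraction produces $\sigma$.

The degree $\omega$ is even, and there are only three cases in which it is not
positive:
\begin{equation}\label{eq:div}
\omega=-2\ \text{ for }(N,b)=(2,1),\qquad
\omega=0\ \text{ for }(N,b)=(2,2)\text{ and }(4,1).
\end{equation}
In these cases let $T_\sigma F$ be the Taylor polynomial of $F$ at $z=0$ of
degree $-\omega(\sigma)$. In all other cases let $T_\sigma=0$. The renormalised
couplings enter through
\[
K^\ren_{1,(1234)}(F)=\frac\lambda4F(0),\qquad
K^\ren_{1,(1)(2)}(F)=\frac{\kappa^2}{\theta^2}F(0),
\]
all other $K^\ren_{n,\sigma}$ being zero. We now \emph{define}
\begin{equation}\label{eq:K}
K^\eps_{n,\sigma,t}=K^\ren_{n,\sigma}
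+\int_0^tB^\eps_{n,\sigma,s}\circ(1-T_\sigma)\,ds
-\int_t^\infty B^\eps_{n,\sigma,s}\circ T_\sigma\,ds.
\end{equation}
Together with \eqref{eq:B}, this is a recursion going up in $n$, and down in $N$
at fixed $n$. It gives $\partial_tK=B$ and the renormalisation conditions
$K^\eps_{n,\sigma,\infty}\circ T_\sigma=K^\ren_{n,\sigma}$. The value $\eps=0$ is
allowed.

\begin{lemma}[Power counting]\label{lem:pc}
The integrals in \eqref{eq:K} converge for all $\eps\in[0,1]$. For all
$n,\sigma,M$ and $0<\gamma<\beta<1$, there is a constant $C$, independent of
$\eps$ and of $t\in(0,\infty]$, such that
\begin{align}
\|K^\eps_{n,\sigma,t}\|_{t,3n,M}&\les C\,\ell_t^{\,\omega(\sigma)-\beta},\label{eq:pc1}\\
\|K^\eps_{n,\sigma,t}-K^0_{n,\sigma,t}\|_{t,3n,M}&\les C\,\eps^{\gamma/2}\,\ell_t^{\,\omega(\sigma)-\beta}.\label{eq:pc2}
\end{align}
\end{lemma}

The small loss $\beta$ absorbs the usual logarithms. We first estimate one
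contraction, and then the integrals over the scale. The letter $C$ denotes
constants independent of $\eps$, of the scales and of $F$.

\subsection{Proof (1/2): one contraction}

The operator \eqref{eq:R} satisfies
\begin{equation}\label{eq:Rbound}
|R_tF|_{t,r,M+r}\les C\,\ell_t^{-2p}e^{-\nu t}\,|F|_{t,r,M}.
\end{equation}
To see this, write $\ell=\ell_t$, $\tilde g=e^{\nu t}\ell^6g_t(\ell\,\cdot\,)$ and
$\tilde F=F(\ell\,\cdot\,)$. Then
\[
(R_tF)(\ell z)=c\,\ell^{-2p}e^{-\nu t}\int d\eta\;
\tilde g\big(L(z,\eta)\big)\,e^{i\ell^2q(z,\eta)}\,\tilde F\big(L'(z,\eta)\big).
\]
Apply at most $r$ derivatives in $z$ to each of the three factors. Since $\eta$
is part of $L(z,\eta)$, lemma \ref{lem:prop} bounds the first by
$C(1+|\eta|)^{-M-r-7}$. Since $\ell\les1$, the second is bounded by
$C(1+|z|+|\eta|)^r$. The third is bounded by $C|F|_{t,r,M}(1+|z|+|\eta|)^M$.
Integrating over $\eta$ gives \eqref{eq:Rbound}.

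We prove lemma \ref{lem:pc} by induction along the recursion. Assume it, for all
$M$, $\gamma$ and $\beta$, for the kernels which occur in \eqref{eq:B}. Use
\eqref{eq:pc1} with $M+3n$ in place of $M$, and with $\beta/2$ for each factor of
a tensor product. Then \eqref{eq:tensor}, \eqref{eq:Rbound} and \eqref{eq:count}
give, with $\omega=\omega(\sigma)$,
\begin{equation}\label{eq:B1}
\|B^\eps_{n,\sigma,t}\|_{t,3n,M}\les C\,\ell_t^{\,\omega-2-\beta}e^{-\nu t}.
\end{equation}
The difference $B^\eps-B^0$ is a sum of terms of the same form, in each of which
one factor is replaced by a difference. If this factor is $K^\eps-K^0$, we use
\eqref{eq:pc2} with an exponent $\beta'\in(\gamma,\beta)$, and \eqref{eq:pc1} with
$\beta-\beta'$ for the other kernel, if any. If it is $\chi_\eps-1$, we use
$|\chi_\eps(t)-1|\les\eps^{\gamma/2}\ell_t^{-\gamma}$, and \eqref{eq:B1} with
$\beta-\gamma$. Thus
\begin{equation}\label{eq:B2}
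\|B^\eps_{n,\sigma,t}-B^0_{n,\sigma,t}\|_{t,3n,M}
\les C\,\eps^{\gamma/2}\,\ell_t^{\,\omega-2-\beta}e^{-\nu t}.
\end{equation}

\subsection{Proof (2/2): integration over the scales}

Let $r=3n\ges3$ and $|F|_{t,r,M}\les1$. We shall use the elementary bounds
\begin{equation}\label{eq:ints}
\int_0^t\ell_s^{\,a-2}e^{-\nu s}ds\les C\ell_t^{\,a}\quad(a>0),\qquad
\int_t^\infty\ell_s^{\,a-2}e^{-\nu s}ds\les C\ell_t^{\,a}\quad(a<0).
\end{equation}

Suppose first that $\omega\ges2$, so that $T_\sigma=0$. For $s\les t$ we have
$|F|_{s,r,M}\les1$. By \eqref{eq:B1} and \eqref{eq:ints} with $a=\omega-\beta$,
the integral in \eqref{eq:K}, applied to $F$, is at most
$C\ell_t^{\,\omega-\beta}$.

Suppose now that $d=-\omega$ is $0$ or $2$. We claim that
\begin{align}
|F-T_\sigma F|_{s,r,M+3}&\les C(\ell_s/\ell_t)^{d+1}&&\text{for }s\les t,\label{eq:T1}\\
|T_\sigma F|_{s,r,M+3}&\les C(\ell_s/\ell_t)^{d}&&\text{for }s\ges t.\label{eq:T2}
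\end{align}
In \eqref{eq:T1}, a derivative of order $|\alpha|>d$ annihilates $T_\sigma F$,
and the change of scale supplies the factor $(\ell_s/\ell_t)^{|\alpha|}$. For
$|\alpha|\les d$, Taylor's formula gives
\[
\ell_s^{|\alpha|}\,|\partial^\alpha(F-T_\sigma F)(z)|
\les C\Big(\frac{\ell_s}{\ell_t}\Big)^{d+1}
\Big(\frac{|z|}{\ell_s}\Big)^{d+1-|\alpha|}\Big(1+\frac{|z|}{\ell_t}\Big)^M.
\]
The bound \eqref{eq:T2} follows from $|\partial^\alpha F(0)|\les\ell_t^{-|\alpha|}$
and $|z^\alpha|_{s,r,M+3}\les C\ell_s^{|\alpha|}$ for $|\alpha|\les d$. Using
\eqref{eq:B1} with $M+3$, the two integrals in \eqref{eq:K}, applied to $F$, are
then bounded by
\[
C\ell_t^{\,\omega-1}\int_0^t\ell_s^{-1-\beta}e^{-\nu s}ds
+C\ell_t^{\,\omega}\int_t^\infty\ell_s^{-2-\beta}e^{-\nu s}ds
\les C\ell_t^{\,\omega-\beta},
\]
where we took $a=1-\beta$ and $a=-\beta$ in \eqref{eq:ints}.

Finally, $K^\ren$ has bounded norm and is non-zero only when $\omega=0$. This
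proves \eqref{eq:pc1}. The same computation with \eqref{eq:B2} in place of
\eqref{eq:B1} proves \eqref{eq:pc2}. The induction starts at $n=1$, $N=4$, where
$B=0$. Lemma \ref{lem:pc} is proved.\qed

\section{Renormalisation}\label{sec:ren}

Let $\eps>0$. For $t\les\eps$ the kernel \eqref{eq:K} does not depend on $t$, and
equals the \emph{bare kernel}
\begin{equation}\label{eq:K0}
K^\eps_{n,\sigma,0}=K^\ren_{n,\sigma}-\int_\eps^\infty B^\eps_{n,\sigma,s}\circ T_\sigma\,ds.
\end{equation}
It vanishes outside the three cases \eqref{eq:div}, and in these cases it depends
only on $T_\sigma F$. We have to show that the resulting interaction has the form
\eqref{eq:bare}.

For this we use a symmetry. Let $\rho=(\rho_1,\rho_2)\in O(2)\times O(2)$ act on
$\cO$ by applying $\rho_1$ to all positions and $\rho_2$ to all wave vectors,
followed by complex conjugation if $\det\rho_2=-1$. This action commutes with
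$T_\sigma$. It also commutes with $R_t$: indeed $g_t$ is real and invariant, $L$
and $L'$ only add and subtract vectors of the same kind, and $q$ is multiplied by
$\det\rho_2$. By induction, all our kernels satisfy $K(\rho F)=K(F)$ if
$\det\rho_2=1$, and $K(\rho F)=\overline{K(F)}$ otherwise. In particular,
\begin{equation}\label{eq:real}
K(F)\in\R\quad\text{if $F$ is real and $O(2)\times O(2)$-invariant.}
\end{equation}

\subsection{The four-point function}

For $(N,b)=(4,1)$, the bare kernel is a multiple of $F\mapsto F(0)$, real by
\eqref{eq:real} with $F=1$. Since
$\Phi_\sigma[\phi](0)=\int d^2x\,\Tr\phi_x^{\star4}$ for every such $\sigma$, we
obtain the last term of \eqref{eq:bare}. At first order $B=0$, so that
$\lambda_\eps=\lambda$.

\subsection{The two-point function}

\subsubsection{The case of one trace}

Let $\sigma=(12)$. We use the coordinates $\xi=x_2-x_1$, $k=a_1+a_2$ and
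$w=\frac12\Theta(a_1-a_2)$. By \eqref{eq:leftright},
\begin{equation}\label{eq:two}
\Phi_\sigma[\phi]=\int d^2x\,d^2y\;\phi(x,y-\tfrac w2)\,\phi(x+\xi,y+\tfrac w2)\,e^{ik\cdot y}.
\end{equation}
The bare kernel is $F\mapsto(QF)(0)$, where $Q$ is a differential operator of
order at most two with constant coefficients. It is invariant under rotations of
$\xi$, and under simultaneous rotations of $k$ and $w$. Hence $Q$ is a linear
combination of
\[
1,\qquad\Delta_\xi,\qquad\Delta_w,\qquad\Delta_k,\qquad
\nabla_w\cdot\nabla_k,\qquad\nabla_w\wedge\nabla_k.
\]
At $\xi=0$ the function \eqref{eq:two} is even in $w$, so the last two operators
do not contribute. The first four give respectively
\[
\int\phi^2,\qquad-\int|\nabla_x\phi|^2,\qquad-\int|\nabla_y\phi|^2,\qquad-\int y^2\phi^2.
\]
Their coefficients are real, by \eqref{eq:real} with $F=1$, $\xi^2$, $w^2$ and
$k^2$. This is the first line of \eqref{eq:bare}.

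\subsubsection{The case of two traces}

For $\sigma=(1)(2)$, the bare kernel is again a real multiple of $F\mapsto F(0)$,
and $\Phi_\sigma[\phi](0)=\int d^2x\,(\Tr\phi_x)^2$. This is the remaining term of
\eqref{eq:bare}. At first order, $B$ comes from the two contractions of opposite
legs of the quartic vertex. From \eqref{eq:split} and \eqref{eq:g} we find, at
this order,
\[
\kappa_\eps^2=\kappa^2-\frac{\lambda}{32\pi^3}\int_\eps^\infty\frac{e^{-tm^2}\,dt}{t\cosh^2\nu t}.
\]
This is the logarithmic divergence which makes the double-trace term necessary.

\subsection{Removal of the cut-off}

The functional \eqref{eq:ansatz} solves \eqref{eq:flow} with an initial value of
the form \eqref{eq:bare}. By the uniqueness noted in section \ref{sec:flow}, it
is the effective interaction of this bare theory. The bound \eqref{eq:Phibound}
controls $|\Phi_\sigma[\phi]|_{\infty,3n,3n}$ by a Schwartz seminorm of
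$\phi^{\otimes N}$. So \eqref{eq:pc2} at $t=\infty$ shows that each component of
$V_\infty^\eps$ converges, in the norm dual to this seminorm, with an error
$O(\eps^{\gamma/2})$ for every $\gamma<1$.

It remains to attach the external propagators in \eqref{eq:W}. By
\eqref{eq:leftright} and lemma \ref{lem:prop}, $P_t$ is a superposition of
translations and multiplications by plane waves, with a weight all of whose
moments are $O(e^{-\nu t})$. Each Schwartz seminorm of $P_tJ$ is therefore at
most $e^{-\nu t}$ times a Schwartz seminorm of $J$. Hence $C_\eps\to C_0$ as
operators on $\cS(\R^4)$, with an error $O(\eps)$. Every coefficient of $W_\eps$
converges as a tempered distribution, and theorem \ref{thm:main} is proved.\qed

\section{Conclusion}

The renormalisability of the model \eqref{eq:action} rests on the table in the
proof of lemma \ref{lem:contr} and on Taylor's formula. The three cases
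\eqref{eq:div} are exactly those present in the action, and the proof yields
explicit renormalisation conditions and a rate of convergence.

The topology of ribbon graphs is still visible in that table. The degree
\eqref{eq:omega} is the genus-zero value of the degree $N-4+4g+2(b-1)$ of
\cite{GVT}, with traces in place of broken faces. A loop contraction which joins
two traces adds a handle, and the table shows that it gains four powers of the
scale. We had no need for this gain. Like that of \cite{GVT}, our result is
perturbative in both couplings, and we have not tried to control the growth of
the constants with the order.

\end{document}
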